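\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\rel}{\mathrel{\triangleleft}}
\newcommand{\Bsr}{\mathrm{BSR}}
\newcommand{\BsrBo}{\mathrm{BSR}(\mathrm{BO},D)}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\pLe}{\mathrm{Le}}
\newcommand{\pLt}{\mathrm{Lt}}
\newcommand{\pSucc}{\mathrm{Succ}}
\newcommand{\sk}{\mathsf{d}}
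\newcommand{\claim}[1]{\par\smallskip\noindent\underline{Claim #1:}\ }
\newcommand{\claimproof}{\par\noindent\underline{Proof:}\ }
\newcommand{\claimend}{\hfill$\Diamond$\par\smallskip}

\begin{document}

\title{The Bernays--Sch\"onfinkel--Ramsey Fragment over the Reals\\ is Decidable Exactly for Foldable Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voigt proved that the Bernays--Sch\"onfinkel--Ramsey fragment over the ordered reals stays decidable when difference constraints on bounded variables are added. We determine all semialgebraic constraints that can be added together with their negations. For a finite set of such constraints, satisfiability is \NEXP-complete if there is one semialgebraic function $q$ such that every constraint is a Boolean combination of comparisons $x \rel y$, $x \rel c$, and $q(x) \rel q(y)$. In every other case it is undecidable, even for Horn clauses. The decidable side covers bounded constraints $\pm x \pm y \rel c$ and various nonlinear constraints, combined with unrestricted existentially quantified reals. We also show that the bounds in Voigt's theorem can be dropped from all constraints $x - y \geq c$ with $c>0$, or from all constraints $x - y \leq c$ with $c>0$, but not from one constraint of each kind.
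\end{abstract}


\section{Introduction}\label{section:introduction}

Arithmetic with uninterpreted predicate symbols has been known to be undecidable since the 1950s~\cite{Putnam}. It does not help to pass to the Bernays--Sch\"onfinkel--Ramsey fragment (BSR), that is, to $\exists^*\forall^*$ sentences without uninterpreted function symbols of positive arity. Over the reals, each of the constraint forms $x - y \rel c$, $x + y \rel c$, $x \rel c \cdot y$, and $x \cdot y \rel c$ makes BSR undecidable~\cite{VW}; see also~\cite{CMT}. Here and below, $\rel$ ranges over $<, \leq, =, \neq, \geq, >$.

Voigt~\cite{Voigt} found two decidable classes. BSR(SLR) admits comparisons among variables and ground linear terms, and these terms may contain Skolem constants. BSR(BD) admits $x \rel y$, $x \rel c$, and $x - y \rel c$ with rational $c$, provided that both variables of a difference constraint are bounded from both sides. Later work studied these classes further and supplied calculi and translations for them~\cite{Thesis,BFW,Hammer}. Boigelot, Fontaine, and Vergain~\cite{BFV} treat difference logic with arbitrary quantifiers but only unary predicates. To our knowledge, no general criterion is known that tells which real constraints keep BSR decidable. We give such a criterion for each of two families of clause classes.

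The first family, $\Bsr(\Theta)$, is introduced in Definition~\ref{definition:syntax}. It extends BSR(SLR) by an arbitrary set $\Theta$ of semialgebraic relations and their negations. A finite set $\Theta$ is \emph{foldable} if there is a semialgebraic function $q : \Real \to \Real$ such that all members of $\Theta$ are Boolean combinations of conditions $x \rel y$, $x \rel c$, and $q(x) \rel q(y)$. For bounded difference constraints with integer constants, $q$ is the fractional part on a bounded interval. The distance to the nearest integer handles bounded sums $x + y \rel c$ as well. The property is delicate: the constraints $x^2 + xy + y^2 \rel 1$ are foldable, while $x^2 + \frac{1}{2}xy + y^2 \rel 1$ are not.

The second family, $\BsrBo$, is introduced in Definition~\ref{definition:bo} and is not closed under negation. It admits all bounded constraints $\pm x \pm y \rel c$ and a selection $D$ of difference constraints without any bounds. An example is the set of all gap constraints $x - y \geq c$ with $c > 0$, which Revesz~\cite{Revesz} studied for Datalog over the integers.

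Our main result, Theorem~\ref{theorem:main}, says that $\Bsr(\Theta)$ is decidable if and only if every finite subset of $\Theta$ is foldable. It contains both decidability theorems of~\cite{Voigt} and allows the two classes to be combined freely. Theorem~\ref{theorem:unbounded} settles the corresponding question for every $D$.

The decidability proof follows Voigt's construction of uniform models, which goes back to Ramsey~\cite{Ramsey} and uses a form of the regions of Alur and Dill~\cite{AD}. Related arguments for structures definable over $(\Rat,<)$ appear in~\cite{KKOT,HK}. Our foldings are modeled on the description of $\omega$-categorical o-minimal structures by Pillay and Steinhorn~\cite{PS}. Most of the new work lies in the undecidability proof. The structure theory of~\cite{PS,PeS} produces first-order definable functions, but the premise of a clause can use only existential definitions. For instance, $y = x+1$ has no existential definition from the order, the relation $y < x+1$, and their negations. We therefore compute with intervals that enclose the points of interest. Encodings that avoid exact equalities were used for timed and hybrid automata by Henzinger and Raskin~\cite{HR}.

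Some technical proofs are postponed to the appendix, where they are given in full.


\section{Preliminaries and notation}\label{section:preliminaries}

We use the two-sorted setting of~\cite{Voigt}, with a \emph{base sort} that is interpreted by $\Real$ and an uninterpreted \emph{free sort}. The \emph{base theory} is either linear or polynomial real arithmetic with rational coefficients. Sections~\ref{section:tools} to~\ref{section:undecidability} apply to both. \emph{Definable} means first-order definable in the base theory without parameters. Thus the definable relations are the Boolean combinations of linear or of polynomial inequalities, respectively. The set $K$ of definable reals consists of the rationals in the first case and of the real algebraic numbers in the second. All elements of $K$ may be used as constants. An algebraic number is given by a polynomial and an isolating interval.

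\emph{Ground terms} are built with the operations of the base theory from $K$ and from \emph{Skolem constants}, which are uninterpreted constants of the base sort. A base-sort term is \emph{simple} if it is a variable or ground.

\begin{definition}[BSR with constraints from $\Theta$]\label{definition:syntax}
Let $\Theta$ be a set of definable relations. A \emph{$\Bsr(\Theta)$ clause} is an expression $\Lambda \,\|\, \Gamma \to \Delta$ made of three finite multisets.
\begin{enumerate}[label=(\roman*), nosep]
\item $\Lambda$ consists of \emph{constraints} $s_1 \rel s_2$, $R(s_1, \ldots, s_n)$, and $\neg R(s_1, \ldots, s_n)$, where $R \in \Theta$ and all $s_i$ are simple terms.
\item $\Gamma$ and $\Delta$ consist of free-sort equations and of atoms with uninterpreted predicate symbols. Their arguments are variables or free-sort constants.
\end{enumerate}
\end{definition}

The clause stands for the universal closure of $\bigwedge \Lambda \wedge \bigwedge \Gamma \to \bigvee \Delta$. It is \emph{Horn} if $|\Delta| \leq 1$, and we write $\Box$ for an empty $\Delta$. An \emph{interpretation} $\cA$ gives arithmetic its standard meaning. It chooses a nonempty free domain, values for the free-sort and Skolem constants, and an arbitrary relation $P^\cA$ for each predicate symbol $P$. We write elements of $P^\cA$ as $\langle \bar a, \bar r \rangle$, where $\bar r$ collects the real arguments.

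Clause sets are finite and contain, without loss of generality, a free-sort constant. If $\Theta$ is infinite, the relations in an input are given by formulas, and a decision procedure has to work only on $\Bsr(\Theta)$ inputs. Over linear arithmetic, BSR(SLR) is $\Bsr(\emptyset)$. To obtain BSR(BD), regard each difference constraint together with its four bounds as one relation.

A \emph{box} is a product of nonempty bounded open intervals. In formulas, boxes and intervals are represented by their endpoints. For sets of reals, $U < V$ means that $u < v$ for all $u \in U$ and $v \in V$. We put $[d] := \{1, \ldots, d\}$.


\section{Basic tools from real geometry}\label{section:tools}

Both base theories are decidable~\cite{Tarski} and o-minimal. We call a definable subset of $\Real^d$ \emph{thin} if its interior is empty. The following standard facts can be found in~\cite[Chapters 3, 4, 6, 7]{vdD}.

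\begin{enumerate}[label=(G\arabic*)]
\item A subset of $\Real$ that is definable with parameters is a finite union of points and intervals. In particular, a countable definable set of reals is a finite subset of $K$. After finitely many points of $K$ are removed, a definable unary function is continuous, and constant or strictly monotone, on each remaining interval.
\item Every definable set can be partitioned into finitely many definable $C^1$ cells, compatibly with finitely many given definable subsets. In the linear case the cells are relatively open polyhedra. A definable $X \subseteq \Real^d$ is thin if and only if $\dim X < d$, and if and only if it has measure zero. The boundary of $X$ is thin, and $\dim(\overline{X} \setminus X) < \dim X$ if $X \neq \emptyset$. Definable maps do not increase dimension.
\item In a definable family of sets, the number of connected components is bounded. Definable equivalence relations have definable systems of representatives. Hence, for a definable family of equivalence relations there is an $M$ such that every member with at least $M$ classes has infinitely many.
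\end{enumerate}

We first sort the points of a thin set by the coordinates on which it depends locally.

\begin{lemma}\label{lemma:smooth}
Every thin $X \subseteq \Real^d$ can be partitioned into a definable set $X_0$ of dimension at most $d-2$ and definable sets $X_\sigma$, $\emptyset \neq \sigma \subseteq [d]$, with the following property. For all $p \in X_\sigma$ and $j \in \sigma$ there is a box $Q \ni p$ with endpoints in $K$ such that $X \cap Q = X_\sigma \cap Q$ is the graph $x_j = G\bigl((x_i)_{i \neq j}\bigr)$ of a definable $C^1$ function $G$ on the projection of $Q$. The derivative $\partial_i G$ vanishes nowhere if $i \in \sigma \setminus \{j\}$, and everywhere if $i \notin \sigma$.
\end{lemma}
\begin{proof}
Partition $X$ into $C^1$ cells. Refine the partition so that on each cell of dimension $d-1$ the set $\sigma$ of nonzero coordinates of the normal vector is constant. Remove from such a cell the closures of all other cells, and put the rest into $X_\sigma$. What is left of $X$ has dimension at most $d-2$ by (G2). The local description follows from the implicit function theorem.
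\end{proof}

An \emph{$n$-grid} in $\Real^e$ is obtained by choosing $n$ disjoint bounded open intervals on each axis and forming all $n^e$ products. The following estimate is of a well-known kind. We prove it in the appendix.

\begin{lemma}\label{lemma:grid}
For every thin $Z \subseteq \Real^e$ there is a constant $C$ such that, for all $n$, the set $Z$ meets at most $C n^{e-1}$ boxes of any $n$-grid.
\end{lemma}


\section{Decidability of satisfiability for foldable constraints}\label{section:decidability}

An \emph{arc} is a definable, continuous, strictly monotone bijection between two nonempty open intervals, which may be unbounded.

\begin{definition}[folding, region]\label{definition:folding}
A \emph{folding} $F = \langle A, f \rangle$ consists of a finite set $A \subseteq K$ of \emph{cut points} and a map $f : \Real \setminus A \to \Real$. The restrictions of $f$ to the components of $\Real \setminus A$ must be arcs whose images are pairwise equal or disjoint. The cut points and the components are the \emph{pieces} of $F$.

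For $\bar r, \bar s \in \Real^n$ we write $\bar r \sim_F \bar s$ if
\begin{enumerate}[label=(\roman*), nosep]
\item $r_i$ and $s_i$ belong to the same piece for every $i$, and
\item $f(r_i) < f(r_j)$ is equivalent to $f(s_i) < f(s_j)$ whenever $r_i, r_j \notin A$.
\end{enumerate}
The classes of $\sim_F$ are \emph{regions}, and unions of regions are \emph{$F$-invariant}. A set of relations is \emph{foldable} if all its members are $F$-invariant for a single $F$.
\end{definition}

There are at most $(2|A|+1)^n n^n$ regions in $\Real^n$. In a region $S$, the coordinates that are not cut points fall into \emph{blocks} of equal $f$-value. Number the blocks so that their values are $t_1 < \ldots < t_d$, and let $J_j$ be the common image of the pieces in block $j$. These values determine the tuple, so we get a definable homeomorphism
\[
\varphi_S : \Omega_S \to S, \qquad \Omega_S := \{ \bar t \in J_1 \times \ldots \times J_d \mid t_1 < \ldots < t_d \}.
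\]
The set $\Omega_S$ is open and convex. Thus $S$ is connected and has dimension $d$.

\begin{lemma}\label{lemma:orbits}
The regions of $F$ are the orbits of a group of increasing bijections of $\Real$. Consequently, the order is $F$-invariant, and so is every relation that is first-order definable from $F$-invariant relations.
\end{lemma}
\begin{proof}
Let $\pi$ be an increasing bijection of $f(\Real \setminus A)$ that maps each image of a component onto itself. Lift $\pi$ to the map that fixes $A$ and equals $(f|_I)^{-1} \circ \pi \circ f$ on each component $I$. The lifts form a group of increasing bijections that preserve all regions. If $\bar r \sim_F \bar s$, the partial map $f(r_i) \mapsto f(s_i)$ extends to such a $\pi$, and its lift sends $\bar r$ to $\bar s$.
\end{proof}

The next lemma, proved in the appendix, justifies the description of foldability in the introduction.

\begin{lemma}\label{lemma:criterion}
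A finite set $\Theta$ is foldable if and only if there is a definable $q : \Real \to \Real$ such that every member of $\Theta$ is a Boolean combination of conditions $x \rel y$, $x \rel c$ with $c \in K$, and $q(x) \rel q(y)$.
\end{lemma}

A clause set $N$ is \emph{compatible} with $F$ if each of its non-ground constraints is an $F$-invariant relation applied to variables and Skolem constants. Fix such $N$ and $F$, and let $\sk_1, \ldots, \sk_k$ be the Skolem constants of $N$.

\begin{definition}[uniform interpretation]
An interpretation $\cA$ with Skolem values $\gamma \in \Real^k$ is \emph{uniform} if every element of its free domain is the value of a constant in $N$, and the truth of $\langle \bar a, \bar r \rangle \in P^\cA$ depends only on $P$, $\bar a$, and the region of $\langle \gamma, \bar r \rangle$.
\end{definition}

\begin{lemma}\label{lemma:uniform}
If $N$ is satisfiable, then it has a uniform model.
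\end{lemma}
\begin{proof}
Let $\cA$ be a model with Skolem values $\gamma$. Since $N$ is universal, we may restrict the free domain to the values of the constants. Let $\lambda \geq 1$ bound all arities and the number of variables in any clause. For a real tuple $\bar r$ of length at most $\lambda$, put $\chi(\bar r) := \{ \langle P, \bar a \rangle \mid \langle \bar a, \bar r \rangle \in P^\cA \}$. This map has finitely many values.

Remove the values $f(\gamma_i)$, $\gamma_i \notin A$, from $f(\Real \setminus A)$. This leaves open intervals $J_1 < \ldots < J_p$. Let $A'$ consist of $A$ and the finitely many preimages of the removed values. Choose increasing bijections $\tau_s : J_s \to (0,1)$, and put $\tau(x) := \tau_s(f(x))$ if $f(x) \in J_s$. Then $\tau$ maps every component of $\Real \setminus A'$ bijectively onto $(0,1)$.

The \emph{pattern} of a tuple records the point of $A'$ or the component of $\Real \setminus A'$ to which each entry belongs, and the order of the $\tau$-values. Given $u_1 < \ldots < u_\lambda$ in $(0,1)$, each pattern of length at most $\lambda$ is realized by exactly one tuple whose $\tau$-values form an initial segment of $u_1, \ldots, u_\lambda$. Color $\{u_1, \ldots, u_\lambda\}$ with the list of the $\chi$-values of these tuples. By Ramsey's theorem~\cite{Ramsey}, there are $(p+1)\lambda$ points all of whose $\lambda$-element subsets have the same color. Split them into sets $H_1 < \ldots < H_{p+1}$ of size $\lambda$, and let
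\[
Q := A' \cup \bigcup_{s \leq p} f^{-1}\bigl(\tau_s^{-1}(H_s)\bigr).
\]

\claim{I} For every $\bar r$ of length at most $\lambda$ there is a tuple $\bar q$ over $Q$ with $\langle \gamma, \bar q \rangle \sim_F \langle \gamma, \bar r \rangle$. All such $\bar q$ have the same value $\chi(\bar q)$.
\claimproof Keep the entries that lie in $A'$. Move the others inside their pieces so that the $f$-values in $J_s$ go into $\tau_s^{-1}(H_s)$ in the same order. This gives $\bar q$. On $Q \setminus A'$, the maps $\tau$ and $f$ induce the same order, so all such $\bar q$ have the same pattern. Their sets of $\tau$-values can be filled up to size $\lambda$ from $H_{p+1}$. The resulting sets have the same color, and so the values $\chi(\bar q)$ agree.
\claimend

Let $\cB$ have the domain and constants of $\cA$. Put $\langle \bar a, \bar r \rangle \in P^\cB$ if and only if $\langle \bar a, \bar q \rangle \in P^\cA$ for $\bar q$ as in Claim~I. Then $\cB$ is uniform. Consider a clause and an assignment with real values $\bar r$, and choose $\bar q$ for $\bar r$ by Claim~I. Every constraint and every atom of the clause has the same truth value in $\cB$ at $\bar r$ as in $\cA$ at $\bar q$. Hence $\cB \models N$.
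\end{proof}

This yields the following nondeterministic procedure.
\begin{enumerate}[label=(\arabic*)]
\item Guess a region $S \subseteq \Real^k$ and truth values for the ground constraints. Check in the base theory that some $\gamma \in S$ produces these truth values.
\item Guess a free domain together with a surjection from the free-sort constants onto it.
\item Guess a truth value for every $P$ with $m$ real arguments, every $\bar a$, and every region in $\Real^{k+m}$ that projects to $S$.
\item For every clause, with $\ell$ real variables say, check that it is true under all free-sort assignments and on all regions in $\Real^{k+\ell}$ that project to $S$.
\end{enumerate}
By Lemma~\ref{lemma:orbits}, a region that projects to $S$ contains an extension of each $\gamma \in S$. Hence some run succeeds if and only if $N$ has a uniform model.

\begin{theorem}\label{theorem:decidable}
If every finite subset of $\Theta$ is foldable, then satisfiability of $\Bsr(\Theta)$ clause sets is decidable. If $\Theta$ is also finite, the problem is \NEXP-complete.
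\end{theorem}
\begin{proof}
Replace every ground argument $t$ of a non-ground constraint by a new Skolem constant $\sk$, and add the clause $\sk \neq t \,\|\, \to \Box$. Enumerate all definable pairs $\langle A, f \rangle$ until one is a folding under which the relations in the input are invariant. Each test is a sentence of the base theory, and the search ends by assumption. The clause set is compatible with the folding found, so the procedure decides it by Lemma~\ref{lemma:uniform}.

For finite $\Theta$ the folding is fixed. There are exponentially many regions to consider, and the truth value of a non-ground constraint on a region is read from a fixed table. Step~(1) tests an existential sentence of polynomial size over the reals, which is possible in polynomial space~\cite{Canny}. Hardness holds already without arithmetic~\cite{Lewis}.
\end{proof}


\section{Undecidability of satisfiability for all other constraints}\label{section:undecidability}

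Fix $\Theta$. A relation is \emph{expressible} if it can be defined with $\wedge$, $\vee$, and $\exists$ from $\Bsr(\Theta)$ constraints without Skolem constants. We may use expressible relations in the constraint part of a clause. Indeed, existential quantifiers turn into new variables of the clause, and disjunctions split it into several clauses.

\begin{definition}[visible arcs, wild and tame sets]
An arc $g$ is \emph{visible} if the two relations $x \in \dom g \wedge y < g(x)$ and $x \in \dom g \wedge y > g(x)$ are expressible. A finite set $\cG$ of arcs defines a locally finite graph on $\Real$ with the edges $\{x, g(x)\}$ for $g \in \cG$ and $x \in \dom g$. Its connected components are the \emph{orbits} of $\cG$. We call $\Theta$ \emph{wild} if some finite set of visible arcs has an infinite orbit, and \emph{tame} otherwise.
\end{definition}

Inverses of visible arcs and their restrictions to definable open intervals are visible. So are compositions. For instance, if $h$ is increasing and its domain is the image of $g$, then $z < h(g(x))$ is equivalent to $\exists y \in \dom h.\; y < g(x) \wedge z < h(y)$. The other cases are symmetric.

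We show that wild sets lead to undecidability and that finite tame sets are foldable. In the first step we have no test for $y = g(x)$, and the infinite orbit may be dense. We represent a number by an interval at that graph distance from a target interval. Distances are compared as in the stage comparison theorem for inductive definitions~\cite{Moschovakis}.

\begin{lemma}\label{lemma:wild}
If $\Theta$ is wild, then satisfiability is undecidable for sets of Horn $\Bsr(\Theta)$ clauses without Skolem constants in which all predicates have six real arguments. Apart from order comparisons among variables and constants, the reduction uses only the constraints in the formulas that witness visibility.
\end{lemma}
\begin{proof}
Let $\cG$ be a finite set of visible arcs that is closed under inverses and has an infinite orbit. Extend each $g \in \cG$ by the identity to a map $\hat g : \Real \to \Real$. Below, $U$, $V$, $W$ range over nonempty bounded open intervals. Write $U \rightsquigarrow_g U'$ if
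\begin{itemize}[nosep]
\item $\overline{U} \subseteq \dom g$ and $g$ maps both endpoints of $U$ into $U'$, or
\item $U \cap \dom g = \emptyset$ and $U \subseteq U'$.
\end{itemize}
This relation is expressible and implies $\hat g(U) \subseteq U'$. Consider the following clauses, with one copy of \eqref{clause:three} and \eqref{clause:four} for every $g \in \cG$:
\begin{align}
U \subseteq V \;&\|\; \to \pLe(U,W,V), \label{clause:one}\\
W \cap V = \emptyset,\; (W \rightsquigarrow_g W_g)_{g \in \cG} \;&\|\; \bigl(\pLe(U,W_g,V)\bigr)_{g \in \cG} \to \pLt(U,W,V), \label{clause:two}\\
U' \rightsquigarrow_g U \;&\|\; \pLt(U,W,V) \to \pLe(U',W,V), \label{clause:three}\\
U' \rightsquigarrow_g U \;&\|\; \pLt(U,U',V) \to \pSucc(U,U',V). \label{clause:four}
\end{align}
It is undecidable whether a two-counter machine halts when started with both counters zero~\cite{Minsky}. Given a machine, take a predicate $P_\ell$ for each location $\ell$ and add the clauses
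\[
U \subseteq V \;\|\; \to P_{\mathrm{start}}(U,U,V)
\qquad\text{and}\qquad
\|\; P_{\mathrm{halt}}(U,W,V) \to \Box.
\]
An increment, a decrement of a positive value, and a successful zero test of the first counter, each leading from $\ell$ to $\ell'$, are encoded by
\begin{align*}
&\|\; P_\ell(U,W,V),\ \pSucc(U,U',V) \to P_{\ell'}(U',W,V), \\
&\|\; P_\ell(U',W,V),\ \pSucc(U,U',V) \to P_{\ell'}(U,W,V), \\
U \subseteq V \;&\|\; P_\ell(U,W,V) \to P_{\ell'}(U,W,V),
\end{align*}
respectively. The second counter is treated symmetrically. We show that the resulting set $N$ is satisfiable if and only if the machine does not halt.

Suppose that it does not halt. Let $\delta_V(p) \in \mathbb{N} \cup \{\infty\}$ be the graph distance from $p$ to $V$, and put $|U|_V := \sup_{p \in U} \delta_V(p)$. Interpret
\begin{align*}
\pLe(U,W,V) &\quad\text{as}\quad |U|_V \leq \delta_V(q) \text{ for all } q \in W, \\
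\pLt(U,W,V) &\quad\text{as}\quad |U|_V + 1 \leq \delta_V(q) \text{ for all } q \in W, \\
\pSucc(U,U',V) &\quad\text{as}\quad |U'|_V = |U|_V + 1.
\end{align*}
Clause~\eqref{clause:one} holds because $U \subseteq V$ means $|U|_V = 0$. Clause~\eqref{clause:two} holds because $\delta_V(q) = 1 + \min_g \delta_V(\hat g(q))$ for $q \notin V$. Clauses~\eqref{clause:three} and~\eqref{clause:four} hold because $U' \rightsquigarrow_g U$ implies $|U'|_V \leq |U|_V + 1$. Let $P_\ell(U,W,V)$ say that $\langle \ell, |U|_V, |W|_V \rangle$ is a reachable configuration. Then the remaining clauses hold as well.

Now suppose that the machine halts, with counter values at most $n \geq 1$, and that $\cA \models N$. The infinite orbit is connected and locally finite. It therefore contains a point $p_0$ at distance more than $2n$ from all endpoints of the domains of the arcs, and a path $p_0, \ldots, p_n$ on which $p_i$ has distance $i$ from $p_0$. Let $E$ be the finite set of points at distance at most $2n$ from $p_0$. Fix $V \ni p_0$ with $\overline{V} \cap E = \{p_0\}$. As $E$ contains no endpoint of a domain, continuity gives:
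\begin{itemize}
\item[$(*)$] If $q \in E$ and $\hat g(q) \in U'$, then $U \rightsquigarrow_g U'$ for all sufficiently short $U \ni q$.
\end{itemize}

\claim{I} Let $0 \leq i \leq n$, and let $q$ have distance $e$ from $p_0$. For all sufficiently short $U \ni p_i$ and $W \ni q$, the model $\cA$ satisfies $\pLe(U,W,V)$ if $i \leq e \leq 2n-i$, and $\pLt(U,W,V)$ if $i < e < 2n-i$.
\claimproof The statement on $\pLe$ for $i = 0$ follows from~\eqref{clause:one}. Assume the statement on $\pLe$ for $i$, and let $i < e < 2n-i$. It applies to each $\hat g(q)$. So we can fix intervals $W_g \ni \hat g(q)$ such that $\pLe(U,W_g,V)$ holds for all $g$ and all short $U \ni p_i$. Every short $W \ni q$ misses $V$ and satisfies $W \rightsquigarrow_g W_g$ for all $g$, by $(*)$. Clause~\eqref{clause:two} gives the statement on $\pLt$ for $i$. Next let $i<n$, fix a short $U \ni p_i$, and pick $g$ with $g(p_{i+1}) = p_i$. By $(*)$, all short $U' \ni p_{i+1}$ satisfy $U' \rightsquigarrow_g U$. Clause~\eqref{clause:three} gives the statement on $\pLe$ for $i+1$.
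\claimend

Apply Claim~I with $q = p_{i+1}$ for each $i < n$. Using $(*)$, choose short intervals $U_i \ni p_i$ one after the other such that $U_0 \subseteq V$, $\pLt(U_i, U_{i+1}, V)$ holds, and $U_{i+1} \rightsquigarrow_g U_i$ for some $g$. Clause~\eqref{clause:four} yields $\pSucc(U_i, U_{i+1}, V)$. By induction along the run, $\cA$ satisfies $P_\ell(U_i, U_j, V)$ for each of its configurations $\langle \ell, i, j \rangle$. This contradicts the clause for the halting location.
\end{proof}

We turn to tame sets. A folding $\langle A, f \rangle$ is \emph{visible} if the restrictions of $f$ to the components are visible arcs.

\begin{lemma}\label{lemma:closure}
Let $\cG$ be a finite set of arcs whose orbits are all finite, and let $A_0 \subseteq K$ be finite. Then there is a folding whose cut points include $A_0$ and under which the graph of every $g \in \cG$ is invariant. It is visible if all arcs in $\cG$ are visible.
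\end{lemma}
\begin{proof}
Close $\cG$ under inverses. Let $A$ be the union of the orbits of the points of $A_0$ and of the finite endpoints of all domains. This is a finite subset of $K$. A component of $\Real \setminus A$ either misses $\dom g$ or is mapped by $g$ onto a component. Call the compositions of these bijections between components, including the identities, \emph{transports}.

An increasing transport of a component onto itself is the identity, since a point moved by it would have an infinite orbit. Hence each component has at most one decreasing transport onto itself. Such a transport has exactly one fixed point, which lies in $K$. Add the orbits of all these fixed points to $A$. The new transports are restrictions of old ones. None of them reverses a new component, as it would have a fixed point there. So there is now at most one transport from one component to another.

In every class of components linked by transports, choose a representative. On each component, let $f$ be the transport onto its representative. Then $\langle A, f \rangle$ is a folding, and it is visible if the arcs are. Each $g$ maps cut points to cut points. For $x$ in a component $I \subseteq \dom g$, the point $g(x)$ is the unique $y \in g(I)$ with $f(y) = f(x)$. Thus the graph of $g$ is invariant.
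\end{proof}

It remains to extract enough visible arcs from the relations in $\Theta$.

\begin{definition}[detectable set, wall]
A definable $X \subseteq \Real^d$ is \emph{detectable} if the set of boxes that meet $X$ is expressible. A \emph{wall} in $\Real^d$ is a set $\{\bar x \mid x_i = c\}$ with $c \in K$, or a set $\{\bar x \mid x_i \in \dom g,\ x_j = g(x_i)\}$ with $i \neq j$ and a visible arc $g$.
\end{definition}

Expressible sets are detectable, and so are coordinate projections of detectable sets. The next lemma is an existential counterpart of the familiar fact that a ternary dependence in an o-minimal structure gives rise to a local addition, cf.~\cite{PeS}.

\begin{lemma}\label{lemma:three}
Let $X$ be thin and detectable. If $X_\sigma \neq \emptyset$ in Lemma~\ref{lemma:smooth} for some $\sigma$ with $|\sigma| \geq 3$, then $\Theta$ is wild.
\end{lemma}
\begin{proof}
Take $j$, $Q$, and $G$ from Lemma~\ref{lemma:smooth}. Each partial derivative of $G$ has constant sign. By monotonicity and continuity, a point $\bar x \in Q$ satisfies $x_j < G\bigl((x_i)_{i \neq j}\bigr)$ if and only if $X$ meets the box
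\[
\{ \bar y \in Q \mid y_j > x_j,\ \ y_i < x_i \text{ if } \partial_i G > 0,\ \ y_i > x_i \text{ if } \partial_i G < 0 \}.
\]
So this inequality is expressible, and symmetrically so is the opposite one. Values of $x_j$ outside the $j$-th side of $Q$ are handled by comparisons with constants.

Keep two arguments of $G$ with indices in $\sigma$ and fix all others to values in $K$. We get a $C^1$ function $H$ on a box $I \times I'$ whose partial derivatives do not vanish, and for which $z < H(x,y)$ and $z > H(x,y)$ are expressible. Pick $\langle a, b \rangle \in (I \times I') \cap K^2$ and put $c := H(a,b)$, $\alpha := H(\cdot, b)$, and $\beta := H(a, \cdot)$. On $\alpha(I) \cap \beta(I')$ define
\[
h(z) := H\bigl(\alpha^{-1}(z), \beta^{-1}(z)\bigr).
\]
This is an increasing arc with $h(c) = c$ and $h'(c) = 2$. For $z \in \dom h$, we have $w < h(z)$ if and only if
\[
\exists x \in I\ \exists y \in I'.\;\; H(x,b) < z \;\wedge\; H(a,y) < z \;\wedge\; w < H(x,y).
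\]
The same holds with all inequalities reversed. So $h$ is visible. For $z \neq c$ close to $c$, the iterates of $z$ under $h^{-1}$ converge strictly monotonically to $c$. The orbit of $z$ is therefore infinite.
\end{proof}

\begin{lemma}\label{lemma:cover}
If $\Theta$ is tame, then every thin detectable set is contained in a finite union of walls.
\end{lemma}
\begin{proof}[Proof sketch]
In the plane, the branches of a thin set can be told apart by staircases of boxes. In higher dimensions, Lemma~\ref{lemma:three} leaves only the sets $X_\sigma$ with $|\sigma| \leq 2$. Counting boxes with Lemma~\ref{lemma:grid} shows that the projection of $X_{\{i,j\}}$ to the coordinates $i,j$ is detectable, so the planar case applies. The rest of $X$ has a thin projection and is covered by induction. The full proof is in Appendix~\ref{appendix:undecidability}.
\end{proof}

\begin{lemma}\label{lemma:tame}
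If $\Theta$ is finite and tame, then it is foldable.
\end{lemma}
\begin{proof}
Call a region \emph{mixed} if it meets both $R$ and the complement of $R$ for some $R \in \Theta$. Let $F = \langle A, f \rangle$ be a visible folding that has mixed regions, and let $d$ be their largest dimension. Then $d \geq 1$. We construct a visible folding all of whose mixed regions have dimension less than $d$. Starting from $\langle \emptyset, \mathrm{id} \rangle$, finitely many such steps prove the lemma.

Fix $R \in \Theta$ and a $d$-dimensional region $S$ of the same arity. Put $\Omega := \Omega_S$ and $X := \varphi_S^{-1}(R \cap S)$. Let $B = U_1 \times \ldots \times U_d$ be a box in $\Omega$, so that $U_1 < \ldots < U_d$. A \emph{$j$-slice} of $B$ is a subset of $\Real^{d-1}$ that results from $X \cap B$ by fixing coordinate $j$ to a value in $U_j$. Call $B$ \emph{rich} if it has infinitely many different $j$-slices for some $j$, and \emph{poor} otherwise. The set $X$ need not be expressible, because we cannot test equality of $f$-values. The first claim circumvents this.

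\claim{I} The set of rich boxes is expressible.
\claimproof The condition $B \subseteq \Omega$ is a matter of order comparisons. A \emph{$j$-part} over $B$ assigns to each coordinate in block $j$ of $S$ a real that lies in the piece prescribed by $S$ and has its $f$-value in $U_j$. Being a $j$-part over $B$ is expressible, since $F$ is visible. The \emph{shape} of a part is the order type of its $f$-values, and the part is \emph{flat} if they are all equal.

One part for each $j$, together with the cut points prescribed by $S$, forms a tuple. Its region is determined by the shapes of the parts. If all parts are flat, the tuple is $\varphi_S(\bar t)$, where $\bar t \in B$ lists their $f$-values. Otherwise its region has dimension greater than $d$ and is not mixed.

Call two $j$-parts \emph{twins} if exchanging one for the other never affects membership in $R$, whatever the other parts over $B$ are. This is an equivalence relation, and not being twins is expressible using $R$ and $\neg R$. By the previous paragraph, two non-flat parts of the same shape are twins. Two flat parts can be distinguished only when all other parts are flat, so they are twins if and only if their $j$-slices agree. As there are finitely many shapes, $B$ is rich if and only if there are infinitely many twin classes for some $j$. By (G3), this is equivalent to the existence, for some $j$, of $M$ $j$-parts no two of which are twins, where $M$ does not depend on $B$.
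\claimend

Let $Z$ be the set of points of $\Omega$ that lie in no poor box. It is definable and closed in $\Omega$. It is thin, as it lies in the boundary of $X$. Let $C_j$ be the set of $j$-th coordinates of those $p \in \Omega \setminus Z$ at which membership in $X$ is not locally constant along the line through $p$ in direction $j$.

\claim{II} Each $C_j$ is a finite subset of $K$, and $Z$ is detectable. Membership in $X$ is locally constant at every $p \in \Omega \setminus Z$ that has $p_j \notin C_j$ for all $j$.
\claimproof In a poor box, the values with a given $j$-slice form a finite union of points and intervals. Such a box therefore contributes only finitely many elements to $C_j$. Countably many poor boxes cover $\Omega \setminus Z$. So $C_j$ is countable and definable, and (G1) applies.

Let $B \subseteq \Omega$ be a box that misses $Z$. Along a line in direction $j$ inside $B$, membership in $X$ is constant on each interval of $U_j \setminus C_j$. Hence $B$ is poor. If $U_j \cap C_j = \emptyset$ for all $j$, membership is constant on $B$, which gives the last assertion. A box in $\Omega$ that meets $Z$ is rich by definition. Thus an arbitrary box meets $Z$ if and only if it contains a rich box, and $Z$ is detectable by Claim~I.
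\claimend

By Lemma~\ref{lemma:cover} and Claim~II, there are finitely many walls outside which membership in $X$ is locally constant on $\Omega$. Collect such walls for all pairs $R, S$. Apply Lemma~\ref{lemma:closure} to their arcs and constants together with the arcs and cut points of $F$. This is possible because $\Theta$ is tame, and it gives a visible folding $F'$. By Lemma~\ref{lemma:orbits}, all regions of $F$ are $F'$-invariant, and so is $\varphi_S(\Omega_S \cap W)$ for every wall $W$ collected for $S$.

Suppose that a region $S'$ of $F'$ of dimension at least $d$ meets both some $R \in \Theta$ and its complement. Then $S'$ lies in a mixed region $S$ of $F$, and both have dimension $d$. Each set $\varphi_S(\Omega_S \cap W)$ is $F'$-invariant and has dimension less than $d$, so it is disjoint from $S'$. Hence membership in $R$ is locally constant on the connected set $S'$. This is a contradiction.
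\end{proof}

Theorem~\ref{theorem:decidable} and Lemmas~\ref{lemma:wild} and~\ref{lemma:tame} together give the main result.

\begin{theorem}\label{theorem:main}
Let $\Theta$ be any set of definable relations.
\begin{enumerate}[label=(\alph*), nosep]
\item If every finite subset of $\Theta$ is foldable, then satisfiability of $\Bsr(\Theta)$ clause sets is decidable. For finite $\Theta$ it is then \NEXP-complete.
\item Otherwise it is undecidable, even for Horn clauses without Skolem constants and with predicates of arity six.
\end{enumerate}
\end{theorem}

For finite $\Theta$, case~(a) holds exactly if the theory of $(\Real, <, \Theta)$ is $\omega$-categorical. Indeed, a folding leaves only finitely many definable relations of each arity. In the wild case, the graph distances give infinitely many binary relations that are definable over one finite set of parameters. The Ryll-Nardzewski theorem applies in both cases. Foldability of a given finite set is semi-decidable, by the search in the proof of Theorem~\ref{theorem:decidable}. We do not know whether it is decidable.


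\section{Extending bounded difference constraints}\label{section:extensions}

For a positive integer $\kappa$, let $F_\kappa$ be the folding with cut points $\frac{1}{2}\Int \cap [-\kappa, \kappa]$ in which $f(x)$ is the distance from $x$ to $\Int$ for $|x| < \kappa$, and $f(x) = x$ for $|x| > \kappa$. On each bounded component we have $x = k \pm f(x)$ with a fixed integer $k$, a fixed sign, and $0 < f(x) < \frac{1}{2}$. Hence the \emph{octagonal} constraints $\pm x \pm y \rel c$ with $c \in \Int$, restricted to $[-\kappa,\kappa]^2$, are $F_\kappa$-invariant. Similar regions were used for automata with two clocks in~\cite{BD}. Among linear forms, nothing more is possible.

\begin{corollary}\label{corollary:linear}
Let $L$ be a set of linear forms with rational coefficients. Let $\Theta_L$ consist of all relations $\ell(\bar x) \rel c \wedge \bigwedge_i a_i \leq x_i \leq b_i$ with $\ell \in L$ and rational $c, a_i, b_i$. Then $\Bsr(\Theta_L)$ is decidable if and only if every form in $L$ is a multiple of a form $x$, $x - y$, or $x + y$.
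\end{corollary}
\begin{proof}
In that case every finite subset of $\Theta_L$ is invariant under a rescaled $F_\kappa$. If some $\ell \in L$ has at least three nonzero coefficients, apply Lemma~\ref{lemma:three} to the zero set of $\ell$ in a cube around the origin. If $\ell$ has exactly two, of different absolute values, then $\ell = 0$ yields a visible arc $x \mapsto \rho x$ on $(-1,1)$ with $0 < |\rho| < 1$. In both cases $\Theta_L$ is wild.
\end{proof}

\begin{example}\label{example:nonlinear}
We work over polynomial arithmetic.

(a) Fix a polynomial $p \in \Rat[x]$. The constraints $p(x) \rel p(y)$, without bounds, are foldable by Lemma~\ref{lemma:criterion}. Another decidable class consists of all bounded constraints $\pm p(x) \pm p(y) \rel c$ with $c \in \Rat$, such as $x^2 + y^2 \rel c$. For finitely many of them, let $M$ be a common denominator of the constants $c$. Lemma~\ref{lemma:criterion} applies with $q(x)$ the distance from $M p(x)$ to $\Int$ on a large bounded interval, and $q(x) = 0$ elsewhere.

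(b) For rational $a$ with $|a| < 2$, the constraints $x^2 + axy + y^2 \rel 1$ give a decidable class if and only if $a \in \{-1,0,1\}$. To see this, write $a = -2\cos\theta$ with $0 < \theta < \pi$. The ellipse relates $\cos t / \sin\theta$ exactly to $\cos(t \pm \theta)/\sin\theta$. It consists of four points and the graphs of four arcs. These arcs are visible, because the upper branch is expressed by the existence of a point of the ellipse further down, and likewise for the lower branch. If $\theta/\pi$ is irrational, all but countably many $t$ give an infinite orbit. If $\theta/\pi$ is rational, all orbits are finite. The ellipse is then invariant under a folding by Lemma~\ref{lemma:closure}, and so are its inside and outside by Lemma~\ref{lemma:orbits}. Finally, $\theta/\pi$ is rational for $a \in \{-1,0,1\}$, and only then, since it makes $a$ an algebraic integer.
\end{example}

We return to linear arithmetic and ask which difference constraints need bounds at all. Up to swapping the variables, it suffices to consider positive constants.

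\begin{definition}[BSR with bounded octagonal and selected unbounded constraints]\label{definition:bo}
Let $D$ be a set of pairs $\langle \rel, c \rangle$ with rational $c > 0$. In a \emph{$\BsrBo$ clause} $\Lambda \,\|\, \Gamma \to \Delta$, the parts $\Gamma$ and $\Delta$ are as in Definition~\ref{definition:syntax}, and $\Lambda$ may contain
\begin{enumerate}[label=(\roman*), nosep]
\item comparisons of simple terms,
\item constraints $\pm x \pm y \rel c$ with $c \in \Rat$, provided that $\Lambda$ contains rational lower and upper bounds for $x$ and $y$, and
\item constraints $x - y \rel c$ with $\langle \rel, c \rangle \in D$, without any bounds.
\end{enumerate}
We call $D$ a \emph{gap set} if it uses only $>, \geq, \neq$, and a \emph{proximity set} if it uses only $<, \leq, \neq$.
\end{definition}

Fix a $\BsrBo$ clause set $N$, with numbers written in binary. As before, we may assume that every ground term in a non-ground constraint is a rational number or a Skolem constant. After rescaling, all rational numbers in non-ground constraints are integers. Let the integer $\kappa_0 \geq 1$ bound their absolute values. The following two lemmas are proved in Appendix~\ref{appendix:extensions}.

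\begin{lemma}\label{lemma:small}
Suppose that $D$ uses only $>$ and $\geq$. In polynomial time one can compute an integer $\kappa \geq \kappa_0$ such that $N$, if satisfiable, has a model with all Skolem values in $[-\kappa, \kappa]$.
\end{lemma}

Given an integer $\kappa \geq \kappa_0$, let $\clip(x)$ be the point of $[-\kappa,\kappa]$ closest to $x$. For a constraint $\theta = (x - y \rel c)$ of type~(iii), let $\theta^*$ be the relation that agrees with $\theta$ on $[-\kappa,\kappa]^2$ and is given elsewhere by
\[
\begin{cases}
x > y & \text{if $\rel$ is $>$ or $\geq$,}\\
\clip(x) - \clip(y) < c & \text{if $\rel$ is $<$ or $\leq$,}\\
\text{true} & \text{if $\rel$ is $\neq$.}
\end{cases}
\]
This relation is $F_\kappa$-invariant. Let $N^*$ result from $N$ by replacing each such $\theta$ with $\theta^*$.

\begin{lemma}\label{lemma:star}
Let $D$ be a gap set or a proximity set. Every model of $N^*$ is a model of $N$. If $N$ has a model with all Skolem values in $[-\kappa,\kappa]$, then $N^*$ is satisfiable.
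\end{lemma}

\begin{theorem}\label{theorem:unbounded}
Satisfiability of $\BsrBo$ clause sets without Skolem constants is \NEXP-complete if $D$ is a gap set or a proximity set, and undecidable otherwise. If $D$ uses only $>$ and $\geq$, the problem remains \NEXP-complete with Skolem constants.
\end{theorem}
\begin{proof}
For the upper bounds, take $\kappa := \kappa_0$ if there are no Skolem constants, and take $\kappa$ from Lemma~\ref{lemma:small} otherwise. By Lemma~\ref{lemma:star}, $N$ and $N^*$ are equisatisfiable. If each constraint of type~(ii) is merged with its bounds, $N^*$ is compatible with $F_\kappa$. So the procedure of Section~\ref{section:decidability} applies. As $F_\kappa$ has $4\kappa+1$ cut points, there are still only exponentially many regions. Each region is described by a linear system of polynomial size. It contains a rational point of polynomial size, at which the constraints can be evaluated. Hence the procedure takes exponential time. Hardness again follows from~\cite{Lewis}.

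If $D$ is neither a gap set nor a proximity set, it contains a pair $\langle \rel_1, c_1 \rangle$ with $\rel_1$ among $>, \geq, =$ and a pair $\langle \rel_2, c_2 \rangle$ with $\rel_2$ among $<, \leq, =$. Then
\[
x - y > c_1 \iff \exists z.\; z < x \wedge z - y \rel_1 c_1,
\qquad
x - y < c_2 \iff \exists z.\; z > x \wedge z - y \rel_2 c_2.
\]
Let $c$ be a positive integer multiple of both $c_1$ and $c_2$. By chaining these formulas we express $x - y > c$ and $x - y < c$ without negation. They witness the visibility of the arc $x \mapsto x + c$, whose orbits are infinite. The reduction of Lemma~\ref{lemma:wild} therefore produces $\BsrBo$ clauses.
\end{proof}


\begin{thebibliography}{99}\small

\bibitem{AD} R.~Alur and D.~L.~Dill. A theory of timed automata. \emph{Theoret. Comput. Sci.} 126:183--235, 1994.

\bibitem{BD} B.~B\'erard and C.~Dufourd. Timed automata and additive clock constraints. \emph{Inform. Process. Lett.} 75:1--7, 2000.

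\bibitem{BFV} B.~Boigelot, P.~Fontaine, and B.~Vergain. Decidability of difference logic over the reals with uninterpreted unary predicates. In \emph{CADE}, 2023. arXiv:2305.15059.

\bibitem{Hammer} M.~Bromberger, I.~Dragoste, R.~Faqeh, C.~Fetzer, M.~Kr\"otzsch, and C.~Weidenbach. A Datalog hammer for supervisor verification conditions modulo simple linear arithmetic. In \emph{FroCoS}, 2021.

\bibitem{BFW} M.~Bromberger, A.~Fiori, and C.~Weidenbach. Deciding the Bernays-Schoenfinkel fragment over bounded difference constraints by simple clause learning over theories. In \emph{VMCAI}, 2021.

\bibitem{Canny} J.~Canny. Some algebraic and geometric computations in PSPACE. In \emph{STOC}, 1988.

\bibitem{CMT} J.~Cox, K.~McAloon, and C.~Tretkoff. Computational complexity and constraint logic programming languages. \emph{Ann. Math. Artif. Intell.} 5:163--189, 1992.

\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

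\bibitem{HK} A.~Healy and B.~Klin. Karp's NP-complete problems over first-order definable structures. arXiv:2609.38436, 2026.

\bibitem{HR} T.~A.~Henzinger and J.-F.~Raskin. Robust undecidability of timed and hybrid systems. In \emph{HSCC}, 2000.

\bibitem{KKOT} B.~Klin, E.~Kopczy\'nski, J.~Ochremiak, and S.~Toru\'nczyk. Locally finite constraint satisfaction problems. In \emph{LICS}, 2015.

\bibitem{Lewis} H.~R.~Lewis. Complexity results for classes of quantificational formulas. \emph{J. Comput. System Sci.} 21:317--353, 1980.

\bibitem{Minsky} M.~L.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Moschovakis} Y.~N.~Moschovakis. \emph{Elementary Induction on Abstract Structures}. North-Holland, 1974.

\bibitem{PeS} Y.~Peterzil and S.~Starchenko. A trichotomy theorem for o-minimal structures. \emph{Proc. London Math. Soc.} 77:481--523, 1998.

\bibitem{PS} A.~Pillay and C.~Steinhorn. Definable sets in ordered structures.~I. \emph{Trans. Amer. Math. Soc.} 295:565--592, 1986.

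\bibitem{Putnam} H.~Putnam. Decidability and essential undecidability. \emph{J. Symbolic Logic} 22:39--54, 1957.

\bibitem{Ramsey} F.~P.~Ramsey. On a problem of formal logic. \emph{Proc. London Math. Soc.} 30:264--286, 1930.

\bibitem{Revesz} P.~Z.~Revesz. A closed-form evaluation for Datalog queries with integer (gap)-order constraints. \emph{Theoret. Comput. Sci.} 116:117--149, 1993.

\bibitem{Schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Tarski} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\bibitem{Voigt} M.~Voigt. The Bernays--Sch\"onfinkel--Ramsey fragment with bounded difference constraints over the reals is decidable. In \emph{FroCoS}, 2017. Extended version: arXiv:1706.08504.

\bibitem{Thesis} M.~Voigt. \emph{Decidable Fragments of First-Order Logic and of First-Order Linear Arithmetic with Uninterpreted Predicates}. PhD thesis, Universit\"at des Saarlandes, 2019.

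\bibitem{VW} M.~Voigt and C.~Weidenbach. Bernays-Sch\"onfinkel-Ramsey with simple bounds is NEXPTIME-complete. arXiv:1501.07209, 2015.

\end{thebibliography}


\appendix

\section{Appendix}

\subsection{Details Concerning Section~\ref{section:tools}}

\begin{proof}[Proof of Lemma~\ref{lemma:grid}]
We may assume that $Z$ is closed and that $n \geq 2$. By (G3), some $b$ bounds the number of components of $Z \cap L$ for all axis-parallel affine subspaces $L \subseteq \Real^e$.

Given an $n$-grid, pick a point of $Z$ in each box that meets $Z$. On each axis choose \emph{marks} $c_1 < \ldots < c_{n-1}$ such that the coordinates of picked points in the $i$-th interval lie strictly between $c_{i-1}$ and $c_i$. Here $c_0 = -\infty$ and $c_n = \infty$. These are open conditions, and $Z$ is nowhere dense. After a small perturbation, $Z$ therefore contains no point all of whose coordinates are marks.

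Let $L$ be a subspace obtained by fixing $e-k$ coordinates to marks. The marks divide $L$ into $n^k$ closed \emph{tiles}. Let $a_k$ be the largest number of tiles that meet $Z$ in any such $L$. Then $a_0 = 0$. For $k \geq 1$, a tile that meets $Z$ either contains a component of $Z \cap L$ in its relative interior, or has a facet that meets $Z$. The facets are the tiles of $k(n-1)$ subspaces of dimension $k-1$, and each belongs to two tiles of $L$. Hence $a_k \leq b + 2kn \cdot a_{k-1}$. It follows that $a_e \leq C n^{e-1}$, with $C$ depending only on $b$ and $e$. The picked points lie in the interiors of different tiles of $\Real^e$, so there are at most $a_e$ of them.
\end{proof}

\subsection{Details Concerning Section~\ref{section:decidability}}

\begin{proof}[Proof of Lemma~\ref{lemma:criterion}]
Given a folding $\langle A, f \rangle$, extend $f$ by zero to obtain $q$. Every region is then a Boolean combination of the required kind.

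Conversely, let $q$ be given. By (G1), there is a finite $A_0 \subseteq K$ that contains all constants used and such that $q$ is continuous, and constant or strictly monotone, on each component of $\Real \setminus A_0$. Let $T \subseteq K$ consist of the values of $q$ on $A_0$ and its finite limits at the ends of these components. Obtain $A$ by adding to $A_0$ the finitely many preimages of $T$ in the components on which $q$ is strictly monotone.

Now $q(A) \subseteq T$. On a component $I$ of $\Real \setminus A$, either $q$ is constant with a value in $T$, or it is an arc onto a component of $\Real \setminus T$. In the first case let $f$ be the identity on $I$. Group the components of the second kind by their images, choose a representative $I^*$ in each group, and put $f := (q|_{I^*})^{-1} \circ q$ on all members of the group. Then $F = \langle A, f \rangle$ is a folding. If $x$ and $y$ lie in members of one group, the truth of $q(x) \rel q(y)$ is determined by the group and the order of $f(x)$ and $f(y)$. Otherwise it is determined by the pieces of $x$ and $y$. So this condition is $F$-invariant, as are $x \rel y$ and the conditions $x \rel c$ that occur.
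\end{proof}

\subsection{Details Concerning Section~\ref{section:undecidability}}\label{appendix:undecidability}

We begin with the planar case of Lemma~\ref{lemma:cover}, which does not need tameness.

\begin{lemma}\label{lemma:planar}
Every thin detectable $Y \subseteq \Real^2$ is contained in a finite union of walls.
\end{lemma}
\begin{proof}
By (G1) and (G2), finitely many points of $K$ divide the first axis into intervals $I$ with the following property: $Y \cap (I \times \Real)$ is a disjoint union of graphs of finitely many continuous definable functions on $I$, each constant or strictly monotone. We call these functions \emph{branches}. The vertical lines over the dividing points are walls, and the constant branches lie in walls. It suffices to show that all other branches are visible. We fix $I$ and treat the increasing branches $g_1 < \ldots < g_k$. For the decreasing ones, reverse the direction of the first axis in the argument.

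A sequence of boxes $U_1 \times V_1, \ldots, U_s \times V_s$ with $U_1 < \ldots < U_s$ is an \emph{ascending staircase} if $V_1 < \ldots < V_s$, and a \emph{descending staircase} if $V_1 > \ldots > V_s$. Let $Y^+$ be the union of the graphs of $g_1, \ldots, g_k$, and let $m$ be the number of other branches. A box $B$ meets $Y^+$ if and only if $B \cap (I \times \Real)$ contains an ascending staircase of $m+1$ boxes that all meet $Y$. Indeed, such a staircase can be placed along an increasing branch, whereas every other branch meets at most one of its boxes. So $Y^+$ is detectable.

Let $x \in I$. We claim that $y < g_i(x)$ holds if and only if the set
\[
\{ \langle x', y' \rangle \mid x' \in I,\ x' < x,\ y' > y \}
\]
contains a descending staircase of $k-i+1$ boxes that all meet $Y^+$. If $y < g_i(x)$, choose $x_k < \ldots < x_i < x$ so close to $x$ that $g_k(x_k) > \ldots > g_i(x_i) > y$, and take small boxes around these points of $Y^+$. Conversely, an increasing branch meets at most one box of a descending staircase. So $k-i+1$ different increasing branches meet the displayed set, and one of them has an index $i' \leq i$. For some $x' < x$ we get $y < g_{i'}(x') < g_i(x)$.

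In the same way, $y > g_i(x)$ holds if and only if there is such a staircase of $i$ boxes in the set given by $x' \in I$, $x' > x$, and $y' < y$. Thus $g_i$ is visible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:cover}]
Let $X \subseteq \Real^d$ be thin and detectable. We use induction on $d$. For $d = 1$ the set $X$ is a finite subset of $K$, and the case $d = 2$ is Lemma~\ref{lemma:planar}. Let $d \geq 3$, and partition $X$ as in Lemma~\ref{lemma:smooth}. By Lemma~\ref{lemma:three}, $X_\sigma$ is empty whenever $|\sigma| \geq 3$.

Each $X_\sigma$ is covered by countably many of the boxes $Q$ from Lemma~\ref{lemma:smooth}. Hence the projection of $X_{\{i\}}$ to coordinate $i$ is countable. By (G1), $X_{\{i\}}$ lies in finitely many walls. Next consider a two-element set $\sigma$, say $\sigma = \{1,2\}$. The projection $Y$ of $X_{\{1,2\}}$ to the first two coordinates is a countable union of graphs of continuous functions. It has measure zero and is therefore thin.

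\claim{I} $Y$ is detectable.
\claimproof We have $X \setminus X_{\{1,2\}} = X' \cup X''$, where
\[
X' := X_0 \cup \bigcup_{2 \notin \sigma} X_\sigma
\qquad\text{and}\qquad
X'' := \bigcup_{1 \notin \sigma} X_\sigma.
\]
Let $Z' \subseteq \Real^{d-1}$ result from $X'$ by dropping coordinate $2$, and $Z''$ from $X''$ by dropping coordinate $1$. If $i \notin \sigma$, then $X_\sigma$ is locally the graph of a function that does not depend on its argument $x_i$. Dropping coordinate $i$ thus gives a set of measure zero. As $\dim X_0 \leq d-2$, both $Z'$ and $Z''$ are thin. By Lemma~\ref{lemma:grid}, we can fix $n$ such that each of them meets fewer than half of the boxes of any $n$-grid.

We show that a box $U \times V$ meets $Y$ if and only if the following expressible condition holds:
\begin{quote}
There are disjoint open intervals $U_1, \ldots, U_n \subseteq U$, disjoint open intervals $V_1, \ldots, V_n \subseteq V$, and an $n$-grid $\mathcal{W}$ in $\Real^{d-2}$ such that $X$ meets $U_a \times V_a \times W$ for all $a \in [n]$ and $W \in \mathcal{W}$.
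\end{quote}
Suppose that $p \in X_{\{1,2\}}$ projects into $U \times V$. Near $p$, the set $X$ is the product of the graph of a strictly monotone continuous function with a box in $\Real^{d-2}$. Take small boxes $U_a \times V_a$ around $n$ points of this graph, and any $n$-grid in that box. Conversely, suppose that the condition holds. Dropping either of the first two coordinates maps the $n^{d-1}$ boxes $U_a \times V_a \times W$ bijectively onto an $n$-grid. So fewer than half of them meet $X'$, and fewer than half meet $X''$. One of them must meet $X_{\{1,2\}}$.
\claimend

By Claim~I and Lemma~\ref{lemma:planar}, finitely many walls cover all the sets $X_\sigma$. For each wall $x_j = g(x_i)$ among them, add the walls $x_i = c$ for the finite endpoints $c$ of $\dom g$. Let $O$ be the complement of the union of all these walls. Call a box $U_1 \times \ldots \times U_d$ \emph{clear} if
\begin{itemize}[nosep]
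\item $c \notin U_i$ for each of the walls $x_i = c$, and
\item for each of the walls $x_j = g(x_i)$, either $U_i \cap \dom g = \emptyset$, or $\overline{U_i} \subseteq \dom g$ and $g$ maps the endpoints of $U_i$ both below $\overline{U_j}$ or both above $\overline{U_j}$.
\end{itemize}
Being clear is expressible. Clear boxes lie in $O$, and every point of $O$ lies in arbitrarily small clear boxes. Hence a box meets $X \cap O$ if and only if it contains a clear box that meets $X$. So $X \cap O$ is detectable.

Since $X \cap O \subseteq X_0$, its projection to the first $d-1$ coordinates is thin. This projection is detectable, so by induction it is covered by finitely many walls. Their preimages in $\Real^d$ are walls that cover $X \cap O$.
\end{proof}

\subsection{Details Concerning Section~\ref{section:extensions}}\label{appendix:extensions}

\begin{proof}[Proof of Lemma~\ref{lemma:small}]
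Let $\cA \models N$ have the Skolem values $\gamma \in \Real^k$. Consider the following affine forms in the Skolem constants: $s - t$ for every ground constraint $s \rel t$ in $N$, all $\sk_i - \sk_j$, and all $\sk_i \pm \kappa_0$. Let $\Pi$ be the set of points at which each of these forms has the same sign as at $\gamma$. Its closure is a polyhedron. It contains no line, because each coordinate is bounded on at least one side. Therefore $\gamma = v + \rho$, where $v$ is a convex combination of vertices of $\overline{\Pi}$ and $\rho$ lies in its recession cone~\cite[Chapter~8]{Schrijver}. By Cramer's rule, the coordinates of the vertices are at most $2^{p(|N|)}$ in absolute value, for a fixed polynomial $p$ in the size of $N$. Put $\kappa := \kappa_0 + 2^{p(|N|)}$. For $0 < \varepsilon \leq 1$ the point
\[
\gamma' := v + \varepsilon\rho = (1-\varepsilon) v + \varepsilon\gamma
\]
belongs to $\Pi$. For small $\varepsilon$ it lies in $[-\kappa,\kappa]^k$.

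The inequalities that define $\overline{\Pi}$ imply the following. We have $\rho_i = 0$ if $|\gamma_i| \leq \kappa_0$, $\rho_i \geq 0$ if $\gamma_i > \kappa_0$, and $\rho_i \leq 0$ if $\gamma_i < -\kappa_0$. Moreover, $\gamma_i \leq \gamma_j$ implies $\rho_i \leq \rho_j$. Since $\gamma = \gamma' + (1-\varepsilon)\rho$, there is a piecewise linear increasing bijection $h$ of $\Real$, with all slopes at least $1$, that fixes $[-\kappa_0, \kappa_0]$ pointwise and maps each $\gamma'_i$ to $\gamma_i$.

Let $\cB$ have the free sort of $\cA$ and the Skolem values $\gamma'$. Put $\langle \bar a, \bar r \rangle \in P^\cB$ if and only if $\langle \bar a, h(\bar r) \rangle \in P^\cA$. Suppose that $\bar r$ satisfies the constraint part $\Lambda$ of a clause in $\cB$. Then $h(\bar r)$ satisfies $\Lambda$ in $\cA$. For constraints of type~(i), this follows from $\gamma' \in \Pi$ and the choice of $h$. The variables in constraints of type~(ii) have values in $[-\kappa_0,\kappa_0]$, which $h$ fixes. Constraints of type~(iii) are preserved because $h$ does not decrease positive differences. Hence $\cB \models N$.
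\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:star}]
Put $I := [-\kappa,\kappa]$. For the first assertion it suffices to show that each $\theta$ implies $\theta^*$. This is clear for $>$, $\geq$, and $\neq$. Suppose that $x - y \leq c$, where $x$ and $y$ are not both in $I$. If $x \leq y$, then $\clip(x) - \clip(y) \leq 0 < c$. If $x > y$, then $\clip(x) - \clip(y) < x - y \leq c$.

Now let $\cA \models N$ have all its Skolem values in $I$.

\claim{I} For every finite $T \subseteq \Real$ there is a strictly increasing $h : T \cup I \to \Real$ that fixes $I$ pointwise and such that $\theta^*(x,y)$ implies $\theta(h(x),h(y))$ for all $x,y \in T$ and all constraints $\theta$ of type~(iii) in $N$.
\claimproof Nothing has to be shown for $x, y \in I$. If $D$ is a gap set, place the images of the points of $T \setminus I$, in the correct order, at distance more than $\kappa$ from $I$ and from each other. If $D$ is a proximity set, place them within distance $\varepsilon$ of $I$. Then $h(x) - h(y) \leq \clip(x) - \clip(y) + 2\varepsilon$. For small $\varepsilon$ this settles the finitely many instances with $<$ or $\leq$. To settle $\neq$, choose the images one at a time, avoiding the finitely many positions at a forbidden distance $c$ from $T \cap I$ or from an earlier image.
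\claimend

Keep the free domain and all constants of $\cA$. Regard the instances of the clauses of $N^*$ as propositional clauses over the atoms $P(\bar a, \bar r)$. Finitely many instances involve only a finite set $T$ of reals. Take $h$ from Claim~I, and give $P(\bar a, \bar r)$ the truth value that $P(\bar a, h(\bar r))$ has in $\cA$. If the constraint part of one of these instances is true at $\bar r$, then the original constraint part is true at $h(\bar r)$. For types~(i) and~(ii) this holds because $h$ is increasing and fixes $I$, and for type~(iii) it is Claim~I. As $\cA \models N$, all these instances are satisfied. By the compactness theorem of propositional logic, $N^*$ is satisfiable.
\end{proof}

\end{document}
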